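\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\from}{\colon\thinspace}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\refthm}[1]{Theorem~\ref{Thm:#1}}
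\newcommand{\reflem}[1]{Lemma~\ref{Lem:#1}}
\newcommand{\refprop}[1]{Proposition~\ref{Prop:#1}}
\newcommand{\refcor}[1]{Corollary~\ref{Cor:#1}}

\title[A geometric classification of rod and net complements]{A geometric classification of rod and net complements in $3$-manifolds without focal points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A crystallographic rod packing may be regarded as a family of disjoint closed geodesics in the flat $3$-torus, and Hui determined which such families have hyperbolic complement. We solve the same problem for all finite unions of closed geodesics, disjoint or not, in all closed Riemannian $3$-manifolds without focal points, and for all balanced geodesic nets in closed $3$-manifolds of nonpositive curvature. The only obstructions are an uncrossed flat torus and an empty flat annulus, both possibly immersed. For links in orientable manifolds, the same criterion decides whether the orbifolds with the link as singular set are hyperbolic. We also show that the criterion fails for manifolds without conjugate points.
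\end{abstract}

\maketitle

\section{Introduction}

Many crystal structures are modelled by triply periodic arrangements of straight pieces. In the rod packings of O'Keeffe and Andersson~\cite{OA}, the pieces are disjoint lines. In a crystal net, they are segments joined at vertices, and the standard placement puts each vertex at the barycentre of its neighbours~\cite{DO}. Dividing by the translations gives a geodesic link or a geodesic graph in the $3$-torus $\TT^3$.

Hui and Purcell~\cite{HP} began the study of geometric structures on complements of rods in $\TT^3$. Hui~\cite{Hui} then proved that such a complement is hyperbolic exactly when the rod directions span $\RR^3$ and no two rods are linearly isotopic in the complement of the others. She also identified the Seifert fibred cases. Later work treats JSJ decompositions~\cite{BPHH} and volumes~\cite{DHP, RM}, again for disjoint rods in $\TT^3$. In a hyperbolic $3$-manifold, by contrast, every geodesic link has hyperbolic complement; see Kojima~\cite{Kojima} and Sakai~\cite{Sakai}.

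In this paper, we prove a criterion for all closed $3$-manifolds without focal points. This class contains every metric of nonpositive sectional curvature, and also metrics whose curvature changes sign~\cite{Gulliver}. Besides flat and hyperbolic manifolds, it includes the manifolds modelled on $\mathbb{H}^2\times\RR$ and many manifolds with nontrivial JSJ decomposition~\cite{Leeb}.

We also drop the assumption that the geodesics are disjoint. A \emph{balanced net} is a finite geodesic graph in which the unit edge directions at each vertex sum to zero with some positive weights. A component without vertices is a simple closed geodesic, which we call a \emph{rod}. When there are vertices, a hyperbolic structure is required to have parabolic meridians and a totally geodesic boundary component at each vertex. Precise definitions are in Section~\ref{Sec:Prelim}.

\begin{named}{\refthm{Main}}
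Let $M$ be a closed Riemannian $3$-manifold. Suppose that $M$ has no focal points and $\Gamma$ is a nonempty finite union of closed geodesics, or that $M$ has nonpositive curvature and $\Gamma$ is a balanced net. Let $\tG$ be the preimage of $\Gamma$ in the universal cover. Then $M\setminus\Gamma$ is hyperbolic if and only if:
\begin{enumerate}
\item $\tG$ crosses every periodic flat plane; and
\item no two lifted rods bound a flat strip whose interior misses $\tG$.
\end{enumerate}
\end{named}

For disjoint rods in $\TT^3$, this is Hui's theorem. For other nets in $\TT^3$, it shows for instance that the barycentric placement of any connected triply periodic graph has hyperbolic complement (\refcor{Torus}). We then describe the non-hyperbolic complements, and strengthen the conclusion for links.

\begin{named}{\refthm{Class}}
Let $M$ and $\Gamma$ be as in \refthm{Main}, with $M$ orientable. The exterior of $\Gamma$ is Seifert fibred if and only if $\tG$ is a union of mutually parallel lines. If it is not Seifert fibred and $M\setminus\Gamma$ is not hyperbolic, then it contains an essential torus.
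\end{named}

\begin{named}{\refthm{Orb}}
Let $\Gamma$ be a geodesic link in a closed orientable $3$-manifold $M$ without focal points. Label its components by arbitrary integers $n_i\geq 2$. The orbifold with underlying space $M$ and cone angle $2\pi/n_i$ along the $i$-th component is hyperbolic if and only if $M\setminus\Gamma$ is hyperbolic.
\end{named}

It is natural to ask whether ``no focal points'' can be weakened to ``no conjugate points'' in \refthm{Main}. \refthm{Sharp} shows that it cannot.

Several other hyperbolicity criteria are close to ours. Cremaschi and Rodr\'{\i}guez-Migueles~\cite{CRM} give sufficient conditions for links in Seifert fibred spaces. Fenley, Pinsky and Shannon~\cite{FPS} treat periodic orbits of Anosov flows; like us, they use the fact that the lifts to the universal cover are unknotted. Yoshida~\cite{Yoshida} characterises hyperbolic weaves in the thickened torus, and shows that they give hyperbolic orbifolds with cone angle $\pi$, a statement analogous to \refthm{Orb}.

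Our proof follows Hui's plan of verifying the hypotheses of Thurston's hyperbolization theorem. The intersection count in Case~2 of \refprop{Tori} is a homological form of an argument in~\cite{Hui}. Linear algebra is replaced by a maximum principle for convex functions on $\tG$, and by the familiar Morse-theoretic argument that a tangle without local maxima is trivial.

\section{Preliminaries}\label{Sec:Prelim}

Throughout, $M$ is a closed connected smooth Riemannian $3$-manifold with universal cover $X$ and deck group $G$. A \emph{line} is a complete geodesic in $X$. Two lines are \emph{parallel} if they are at finite Hausdorff distance. A \emph{flat plane} or \emph{flat strip} is the image of a totally geodesic isometric embedding in $X$ of $\RR^2$ or of $\RR\times[0,w]$, where $w>0$. A flat plane is \emph{periodic} if a subgroup of $G$ isomorphic to $\ZZ^2$ preserves it and acts on it cocompactly.

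The manifold $M$ has \emph{no focal points} if every nonzero Jacobi field $J$ with $J(0)=0$ satisfies $\langle J',J\rangle>0$ for all $t>0$. In that case every exponential map of $X$ is a diffeomorphism. Thus any two points of $X$ lie on a unique geodesic, flat planes and strips are convex, $M$ is aspherical and irreducible, and $G$ is torsion-free and not virtually cyclic. The inequality also says that $d(p,\cdot)^2$ has positive definite Hessian, and that $d(p,\cdot)$ is convex, for every $p\in X$.

\begin{theorem}[O'Sullivan~\cite{OSullivan}; see also {\cite[Section~7]{IK}}]\label{Thm:Flat}
Suppose $M$ has no focal points. Any two distinct parallel lines bound a flat strip. Any subgroup of $G$ isomorphic to $\ZZ^2$ has a finite-index subgroup that preserves a flat plane and acts on it cocompactly.
\end{theorem}

\begin{definition}[Balanced net]
A \emph{balanced net} is a nonempty finite union $\Gamma\subset M$ of geodesic segments of positive length with the following property. At each $x\in\Gamma$, the unit vectors $u_1,\ldots,u_k$ along which $\Gamma$ leaves $x$ satisfy
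\[ w_1u_1+\cdots+w_ku_k=0 \quad\text{for some } w_1,\ldots,w_k>0. \]
We call the $u_i$ the \emph{directions} at $x$. If $k\geq3$, then $x$ is a \emph{vertex}; otherwise $\Gamma$ is a geodesic near $x$. A component without vertices is a \emph{rod}. The vertices cut the other components into \emph{edges}. If there are no vertices, $\Gamma$ is a \emph{geodesic link}. We write $\tG$ for the preimage of $\Gamma$ in $X$. A \emph{lifted rod} is a component of $\tG$ that covers a rod.
\end{definition}

Any nonempty finite union of closed geodesics is a balanced net, because its directions come in opposite pairs.

\begin{definition}
The pair $(M,\Gamma)$ is \emph{admissible} if either
\begin{enumerate}
\item[(A)] $M$ has no focal points and $\Gamma$ is a nonempty finite union of closed geodesics, not necessarily simple or disjoint; or
\item[(B)] $M$ has nonpositive sectional curvature and $\Gamma$ is a balanced net.
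\end{enumerate}
\end{definition}

In case (B), $M$ has no focal points, and the distance to a closed convex subset of $X$ is a convex function that is $C^1$ off the subset.

\begin{definition}
Let $F$ be a flat plane, or a flat strip bounded by two lifted rods. We say $\tG$ \emph{crosses} $F$ if, at some interior point of $F$, it has a direction not tangent to $F$. An \emph{empty strip} is a flat strip bounded by two lifted rods whose interior misses $\tG$. The two lifted rods may cover the same rod.
\end{definition}

At a crossing, balance gives directions on both sides of $F$. If $F$ is not crossed, then every component of $\tG$ that meets $F$ lies in $F$, since $F$ is totally geodesic.

\begin{definition}[Hyperbolic complement]
The \emph{exterior} $E$ of $\Gamma$ is obtained from $M$ by removing small open balls about the vertices and much thinner open tubes about the edges and rods. Its boundary consists of a torus or Klein bottle for each rod, an annulus $P_e$ for each edge $e$, and a sphere $Q_v$ with at least three holes for each vertex $v$. Put $Q=\bigcup_v Q_v$. Let $\hE$ be the double of $E$ along $Q$, with $\hE=E$ if there are no vertices. We say $M\setminus\Gamma$ is \emph{hyperbolic} if the interior of $\hE$ has a complete hyperbolic metric of finite volume.
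\end{definition}

For links, this is the usual notion. For graphs, it is the notion of a hyperbolic structure with parabolic meridians~\cite{HHMP}. We write $\tE$ for the preimage of $E$ in $X$; it is a deformation retract of $X\setminus\tG$.

For the rest of this section, $(M,\Gamma)$ is admissible. We begin with the maximum principle.

\begin{lemma}\label{Lem:Ascend}
Let $H\leq G$, and let $f\from X\to\RR$ be an $H$-invariant convex function. Suppose $f$ is differentiable wherever it is not minimal, and $f^{-1}([s,t])/H$ is compact for all $s\leq t$. If $f$ has positive one-sided derivative along a direction $u$ at $x\in\tG$, then some path in $\tG$ leaves $x$ along $u$ and has $f$ strictly increasing to $\infty$.

Consequently, $f$ is constant on any component of $\tG$ on which it is bounded above. Every component of $\tG$ is unbounded.
\end{lemma}

\begin{proof}
Follow the geodesic in direction $u$. By convexity, the derivative of $f$ does not decrease, so $f\to\infty$ if we never reach a vertex. If we reach a vertex, then $df(u_1)<0$ for the direction $u_1$ pointing backwards. Since $\sum w_i\,df(u_i)=0$, some direction has $df(u_j)>0$, and we continue along it. The vertices visited have distinct values of $f$, so they lie in distinct $H$-orbits. Each set $f^{-1}([s,t])$ contains finitely many orbits of vertices. Hence $f\to\infty$.

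If $f$ is not constant on a component, then it has positive derivative along some direction of that component, so it is unbounded there. For the last statement, take $H$ trivial and $f=d(p,\cdot)^2$.
\end{proof}

\begin{lemma}\label{Lem:Return}
Let $H\leq G$ preserve a closed set $C\subset X$, with $C/H$ compact. Let $K$ be a component of $\tG$, or a line covering a closed geodesic. If $K\cap C$ is unbounded, then a nontrivial element of $H$ preserves $K$.
\end{lemma}

\begin{proof}
Choose $x_j\in K\cap C$ tending to infinity, and $h_j\in H$ such that the points $h_jx_j$ lie in one compact set. Only finitely many translates of $K$ meet that set. After passing to a subsequence, the $h_j$ are distinct and the sets $h_jK$ are equal. Then $h_1^{-1}h_2$ preserves $K$.
\end{proof}

\begin{lemma}\label{Lem:Thin}
Let $g\in G$ be nontrivial and preserve a closed set $C\subset X$, with $C/\langle g\rangle$ compact. Then $C$ contains finitely many components of $\tG$. Each is a lifted rod preserved by a nontrivial power of $g$.
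\end{lemma}

\begin{proof}
By Lemmas~\ref{Lem:Ascend} and~\ref{Lem:Return}, each component $K\subset C$ has a finite $\langle g\rangle$-orbit. By compactness, there are finitely many orbits. It remains to show that $K$ has no vertex.

In case (A), $K$ is a union of lines covering closed geodesics. By \reflem{Return}, any two of them are preserved by a common power $g^k\neq1$. If they share a point $x$, then they also share $g^kx$, so they coincide.

In case (B), let $\gamma$ be an axis of $g$. The function $f=d(\cdot,\gamma)$ is bounded on $C$, so it has a constant value $r$ on $K$ by \reflem{Ascend}. If $r=0$, we are done. Otherwise let $u$ be a direction at $x\in K$, and let $\sigma\from[0,r]\to X$ be the perpendicular from $\gamma$ to $x$. Since $df(u)=0$, we have $u=J(r)$ for a Jacobi field $J$ normal to $\sigma$, with $J(0)$ tangent to $\gamma$ and $J'(0)$ normal to $\gamma$. Nonpositive curvature gives
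\[ 0=\operatorname{Hess}f(u,u)=\langle J',J\rangle(r)\geq\int_0^r|J'|^2\,dt. \]
Thus $u$ is the parallel transport along $\sigma$ of a unit tangent vector of $\gamma$. There are only two such vectors, so $x$ is not a vertex.
\end{proof}

\begin{lemma}\label{Lem:Strip}
Let $S$ be a flat strip bounded by lifted rods $\ell$ and $\ell'$. A nontrivial element of $G$ preserves $\ell$, $\ell'$ and $S$. If $\tG$ does not cross $S$, then $S$ contains an empty strip.
\end{lemma}

\begin{proof}
Apply \reflem{Return} to $\ell'$, the stabiliser of $\ell$, and a closed metric neighbourhood of $\ell$. This gives $g\neq1$ preserving both lines. It preserves $S$, which is the union of the segments joining them. If $S$ is not crossed, every component of $\tG$ meeting $S$ lies in $S$. By \reflem{Thin}, these components are finitely many lifted rods. Two consecutive ones bound an empty strip.
\end{proof}

\begin{lemma}\label{Lem:Escape}
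Let $F$ be a flat plane or strip crossed by $\tG$, and let $H\leq G$ preserve $F$, with $F/H$ compact. There is a path $c\from\RR\to\tG$ that meets $F$ only at time $0$, passes there through the interior of $F$ from one side to the other, and satisfies $d(c(t),F)\to\infty$ as $|t|\to\infty$.

In particular, $c$ projects to a proper path in $X/H$ meeting $F/H$ exactly once.
\end{lemma}

\begin{proof}
In case (A), take a line $c\subset\tG$ that covers a closed geodesic and is transverse to $F$ at an interior point $x$. Since $F$ is convex, $c\cap F=\{x\}$. If $d(c(t),F)$ did not tend to infinity, \reflem{Return} would give a nontrivial $h\in H$ preserving $c$. Then $hx$ would be a second point of $c\cap F$.

In case (B), choose two directions at a crossing that point to opposite sides of $F$. Apply \reflem{Ascend} to each of them with $f=d(\cdot,F)$, and join the two paths.
\end{proof}

We use Thurston's theorem, combined with the torus theorem, in the following form. An embedded torus is \emph{essential} if it is incompressible and not parallel to a boundary component.

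\begin{theorem}[Thurston~\cite{Thurston}]\label{Thm:Thurston}
Let $Y$ be a compact orientable irreducible $3$-manifold whose boundary is a nonempty union of tori. If $Y$ contains no essential torus, then $Y$ is Seifert fibred or its interior has a complete hyperbolic metric of finite volume.
\end{theorem}

We also need two standard facts. First, the fundamental group of a Seifert fibred manifold with nonempty boundary has an infinite cyclic normal subgroup. Second, for compact $3$-manifolds with nonempty boundary, having a finite-volume hyperbolic interior passes to and from finite covers. This follows from Mostow--Prasad rigidity and the Waldhausen--Heil homeomorphism theorem~\cite[Chapter~13]{Hempel}.

\section{Arbitrary rods and nets in a closed $3$-manifold}\label{Sec:Main}

\begin{theorem}\label{Thm:Main}
Let $(M,\Gamma)$ be admissible. Then $M\setminus\Gamma$ is hyperbolic if and only if:
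\begin{enumerate}
\item $\tG$ crosses every periodic flat plane; and
\item there is no empty strip.
\end{enumerate}
\end{theorem}

Neither side of the equivalence changes when we pass to a finite cover of $M$. We therefore assume throughout this section that $(M,\Gamma)$ is admissible and $M$ is orientable.

\subsection{Necessary conditions for hyperbolic complements}

\begin{proposition}\label{Prop:Nec1}
If $M\setminus\Gamma$ is hyperbolic, then $\tG$ crosses every periodic flat plane.
\end{proposition}

\begin{proof}
Suppose $F$ is an uncrossed flat plane on which $H\cong\ZZ^2$ acts cocompactly. We may assume that $H$ preserves each side of $F$. The components of $\tG$ not contained in $F$ form a closed $H$-invariant set disjoint from $F$, so they stay a positive distance from $F$. A small normal displacement of $F$ is therefore an $H$-invariant plane disjoint from $\tG$. This gives a subgroup $\ZZ^2\leq\pi_1(E)$ that injects into $G$.

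Folding the double gives a retraction $\hE\to E$. Hence our subgroup injects into $\pi_1(\hE)$. By hyperbolicity, it is conjugate into the group of a boundary torus. But every boundary torus has cyclic image under $\pi_1(\hE)\to\pi_1(E)\to G$, a contradiction.
\end{proof}

\begin{proposition}\label{Prop:Nec2}
If $M\setminus\Gamma$ is hyperbolic, then there is no empty strip.
\end{proposition}

\begin{proof}
Let $S$ be an empty strip, and let $g$ be the element given by \reflem{Strip}. Since $S/\langle g\rangle$ is compact, we may take the neighbourhood of $\Gamma$ so thin that $S\cap\tE$ is a narrower strip. Lift this strip to the universal cover of $E$, which embeds in that of $\hE$. The lift joins two boundary planes. They are distinct, because they cover the boundaries of tubes about different lifted rods. The core of the annulus $(S\cap\tE)/\langle g\rangle$ gives a nontrivial deck transformation preserving both planes. This is impossible, since distinct cusp stabilisers in a torsion-free Kleinian group intersect trivially.
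\end{proof}

\subsection{Sufficient conditions for hyperbolic complements}

We first show that $\tG$ is unknotted, in the sense that its complement has free fundamental group.

\begin{proposition}\label{Prop:Free}
The group $\pi_1(\tE)$ is free. If $\Gamma$ is a link, it has a basis consisting of one meridian of each lifted rod.
\end{proposition}

\begin{proof}
Choose $p\in X\setminus\tG$ such that $f=d(p,\cdot)^2$ has nonzero derivative along every direction $u$ at every vertex $v$. This excludes only the countably many surfaces $\exp_v(u^\perp)$. The function $f$ is proper, and $p$ is its only critical point. Call a point of $\tG$ \emph{special} if it is a vertex, or a critical point of $f$ restricted to an edge or lifted rod. Special points of the second kind are nondegenerate minima, and each lifted rod has exactly one. Every bounded set contains finitely many special points.

Let $Y_t=f^{-1}([0,t])\setminus\tG$. For small $t>0$, this is a ball. Its topology does not change while $t$ avoids the values of special points, as we see by integrating a vector field tangent to $\tG$ on which $df=1$.

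Let $x$ be special, and let $m$ be the number of branches of $\tG$ at $x$ along which $f$ increases. At a minimum, $m=2$. At a vertex, balance and the choice of $p$ give $m\geq1$. Take a small cylinder $U=D^2\times[-\varepsilon,\varepsilon]$ about $x$, with last coordinate $f-f(x)$, such that the side of $U$ misses $\tG$ and $(U,U\cap\tG)$ is a cone with apex $x$. Outside such cylinders, the product structure continues across the level $f(x)$.

The space $U\setminus\tG$ is attached along its bottom and side, and it deformation retracts to $\partial U\setminus\tG$. The top is a disc with $m\geq1$ punctures, which deformation retracts to its boundary together with $m-1$ disjoint chords. Thus, up to homotopy, passing $x$ attaches $m-1$ cells of dimension one and no other cells. At a minimum, the one new free generator is a meridian. Letting $t\to\infty$ proves both statements.
\end{proof}

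The next lemma controls discs and annuli with boundary on $Q$.

\begin{lemma}\label{Lem:Bounded}
Let $v$ and $w$ be vertices of $\tG$, possibly equal. Let $\Delta$ be a bounded union of edges that contains all the edges at each of its vertices other than $v$ and $w$. Then either $\Delta$ is empty, or $v\neq w$ and $\Delta$ is a single edge from $v$ to $w$.
\end{lemma}

\begin{proof}
The convex function $f=d(v,\cdot)+d(w,\cdot)$ is minimal exactly on the segment $[v,w]$. Each component of $\Delta$ contains $v$ or $w$, since $\tG$ has no bounded component. If $\Delta\not\subset[v,w]$, then $f$ is nonconstant on some edge of $\Delta$. \reflem{Ascend} gives an unbounded path, starting inside this edge, along which $f$ strictly increases. The path avoids $v$ and $w$, so it stays in $\Delta$, a contradiction. Hence $\Delta\subset[v,w]$. No vertex of $\Delta$ is interior to this segment, since a vertex has at least three directions.
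\end{proof}

For a vertex $v$ of $\tG$, let $B_v\subset X$ be the closure of the small ball removed about $v$.

\begin{proposition}\label{Prop:Irred}
The manifold $E$ is irreducible and $Q$ is incompressible in $E$. Hence $\hE$ is irreducible.
\end{proposition}

\begin{proof}
A sphere in $\tE$ bounds a ball in $X\cong\RR^3$. This ball misses $\tG$, whose components are unbounded. So $\tE$ is irreducible, and therefore so is $E$~\cite[Proposition~1.6]{Hatcher}.

A compressing disc for $Q$ would lift to a disc with boundary on some $\partial B_v$. The lift cuts off a bounded region of $X\setminus\operatorname{int}B_v$. This region meets $\partial B_v$ in a disc, which contains a point of $\tG$ because its boundary is essential in $Q$. The edges meeting the region contradict \reflem{Bounded} with $v=w$.
\end{proof}

\begin{lemma}\label{Lem:Annuli}
Let $A\subset E$ be a properly embedded annulus whose boundary curves lie in $Q$ and bound no discs in $Q$. Then $A$ is parallel either to an annulus in $Q$, or to the union of some $P_e$ with an annulus in $Q$ at each end.
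\end{lemma}

\begin{proof}
By \refprop{Irred}, $A$ is $\pi_1$-injective in $E$. Its core is null-homotopic in $M$, so it lifts to an annulus $\tA\subset\tE$ with boundary on $\partial B_v\cup\partial B_w$, for some vertices $v$ and $w$. This annulus separates the simply connected manifold $X\setminus\operatorname{int}(B_v\cup B_w)$. Let $Z$ be the closure of the bounded side, and put $W=Z\cap\tE$. \reflem{Bounded} applies to the union $\Delta$ of the edges that meet $Z$.

\textbf{Case 1:} Suppose $v=w$. Then $\Delta$ is empty. The curves $\partial\tA$ cut $\partial B_v$ into an annulus and two discs, and both discs meet $\tG$. Hence $Z\cap\partial B_v$ is the annulus, and it misses $\tG$. The set $Z\cup B_v$ is bounded by a sphere, so it is a ball. In this ball, $B_v$ is a regular neighbourhood of a properly embedded arc.

\textbf{Case 2:} Suppose $v\neq w$. Then $Z$ is a ball meeting each of $\partial B_v$ and $\partial B_w$ in a disc. These discs meet $\tG$, so $\Delta$ is a single edge from $v$ to $w$.

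In both cases, $W$ is homeomorphic to the exterior of a knot in the $3$-sphere, with the core of $\tA$ as a meridian. The rest of $\partial W$ is a lift of an annulus of the stated form. Since $\tA$ is $\pi_1$-injective, van Kampen's theorem shows that $\pi_1(W)$ injects into $\pi_1(\tE)$. By \refprop{Free}, the knot group is free, so the knot is trivial. Thus $W$ is a product region between $\tA$ and the rest of $\partial W$.

It remains to see that $W$ embeds in $E$. Let $g\in G$ be nontrivial. We cannot have $gW\subset W$, because $W$ is compact, $g$ has infinite order, and $G$ acts properly discontinuously. The annulus $g\tA$ misses $\tA$. If it lay in $W$, then the connected unbounded set $\tE\setminus W$ would miss $g\tA$, and hence miss $gW$. That would give $gW\subset W$. So $W$ misses $g\tA$, and is therefore contained in $gW$ or disjoint from it. Containment is excluded by the same observation for $g^{-1}$.
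\end{proof}

\begin{proposition}\label{Prop:Double}
If $E$ contains no essential torus, then neither does $\hE$.
\end{proposition}

\begin{proof}
Let $T\subset\hE$ be an incompressible torus, isotoped to meet $Q$ transversely in as few curves as possible. If it misses $Q$, it is boundary-parallel by hypothesis. Otherwise, \refprop{Irred} and an innermost disc argument show that the curves bound no discs in $T$ or in $Q$. They cut $T$ into annuli. By minimality, none of these is parallel into $Q$, so each is of the second kind in \reflem{Annuli}.

Let $e$ be the edge associated with one of the annuli, and let $c_1,c_2$ be the boundary circles of $P_e$. Each $Q_v$ has at least three holes, so a curve in $Q$ is parallel to at most one circle of $\partial Q$. Among the curves of $T\cap Q$ parallel to $c_1$, take the nearest to $c_1$. The two annuli of $T$ adjacent to it are associated with $e$, one in each copy of $E$. Their product regions contain no other annulus of $T$, since such an annulus would have a boundary curve nearer to $c_1$. Hence both annuli end on the curve nearest to $c_2$. Their union is $T$, and their product regions form a parallelism from $T$ to the double of $P_e$.
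\end{proof}

So far we have not used conditions (1) and (2). They enter in the next proposition.

\begin{proposition}\label{Prop:Tori}
If $E$ contains an essential torus, then there is an uncrossed periodic flat plane or an empty strip.
\end{proposition}

\begin{proof}
Let $T\subset E$ be an essential torus. We will use the fact that, in a $3$-manifold, the mod $2$ intersection number of a proper bi-infinite path with a compact $2$-cycle depends only on the homology class of the cycle.

\textbf{Case 1:} Suppose $T$ is incompressible in $M$. By \refthm{Flat}, a finite-index subgroup $H$ of $\pi_1(T)\leq G$ acts cocompactly on a flat plane $F$. The corresponding finite cover $T'$ of $T$ maps to $X/H$, missing the image of $\tG$. Both $T'\to X/H$ and $F/H\to X/H$ are homotopy equivalences. So both tori represent the nonzero class of $H_2(X/H;\ZZ/2)$. If $\tG$ crossed $F$, the path of \reflem{Escape} would have intersection number $1$ with $F/H$ and $0$ with $T'$. Hence $F$ is not crossed.

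\textbf{Case 2:} Suppose $T$ is compressible in $M$. The map $\pi_1(T)\to G$ is nontrivial, since otherwise $\pi_1(T)\cong\ZZ^2$ would inject into the free group $\pi_1(\tE)$. A compressible torus in an irreducible orientable $3$-manifold lies in a ball or bounds a solid torus~\cite[Section~1.2]{Hatcher}. Therefore $T$ bounds a solid torus $V$ whose core represents a nontrivial element $g\in G$.

Let $\tV\cong D^2\times\RR$ be the component of the preimage of $V$ with stabiliser $\langle g\rangle$. It meets $\tG$, because $T$ is incompressible in $E$. By \reflem{Thin}, $\tV\cap\tG$ is a finite union of lifted rods, each preserved by a nontrivial power of $g$.

Suppose there is only one, say $\ell$. Then $V$ contains a single rod $R$, which generates $\pi_1(V)$. A meridian disc of $\tV$ thus has algebraic intersection number $\pm1$ with $\ell$. The exponential map at a point of $\ell$ shows that $\pi_1(X\setminus\ell)\cong\ZZ$. Hence $\pi_1(\partial\tV)\to\pi_1(X\setminus\ell)$ is an isomorphism. By van Kampen's theorem, $\pi_1(\tV\setminus\ell)$ injects into $\pi_1(X\setminus\ell)$. So $\pi_1(\partial\tV)\to\pi_1(\tV\setminus\ell)$ is an isomorphism too. Dividing by $\langle g\rangle$, we find that $\pi_1(T)\to\pi_1(V\cap E)$ is an isomorphism. Since $V\cap E$ is irreducible, it is a product $T\times[0,1]$ by~\cite[Theorem~10.2]{Hempel}. This contradicts the assumption that $T$ is essential.

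Thus $\tV$ contains distinct lifted rods $\ell$ and $\ell'$, preserved by a nontrivial subgroup $H\leq\langle g\rangle$. They are parallel, so they bound a flat strip $S$, which is $H$-invariant. The circles $\ell/H$ and $\ell'/H$ both generate the fundamental group of the solid torus $\tV/H$. Together they therefore bound a mod $2$ chain $C$ in $\tV/H$. The cycle $S/H+C$ is null-homologous in $X/H$, because $X/H$ is homotopy equivalent to a circle.

Suppose $\tG$ crosses $S$, and let $c$ be the path of \reflem{Escape}. It goes arbitrarily far from $S$, so it is not contained in $\tV$. It misses $\partial\tV$, so it misses $\tV$ entirely. Its intersection number with $S/H+C$ is then $1$, a contradiction. Hence $S$ is not crossed, and it contains an empty strip by \reflem{Strip}.
\end{proof}

Finally, we rule out Seifert fibrations. Suppose $\Gamma$ is a link with meridians $\mu_i$, and let $n=(n_i)$ be labels in $\{2,3,\ldots,\infty\}$. Let $G_n$ be the quotient of $\pi_1(E)$ by the relations $\mu_i^{n_i}=1$ for finite $n_i$, and let $\Lambda_n$ be the kernel of $G_n\to G$. By \refprop{Free}, $\Lambda_n$ is a free product of nontrivial cyclic groups, one for each lifted rod, generated by meridians. There are infinitely many factors, because $G$ is not virtually cyclic.

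\begin{proposition}\label{Prop:Normal}
\
\begin{enumerate}
\item[(a)] If $\Gamma$ is a link and $G_n$ has an infinite cyclic normal subgroup, then all lifted rods are parallel and there is an empty strip.
\item[(b)] If $\Gamma$ has a vertex, then $\pi_1(\hE)$ has no infinite cyclic normal subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\langle h\rangle$ be such a subgroup. The free product $\Lambda_n$ has no nontrivial cyclic normal subgroup, so $\langle h\rangle\cap\Lambda_n$ is trivial. Thus $h$ commutes with $\Lambda_n$, and its image $g\in G$ is nontrivial. Conjugation by $h$ takes a meridian of a lifted rod $\ell$ to a meridian of $g\ell$. Meridians of different lifted rods generate different summands of the abelianisation of $\Lambda_n$. Hence $g$ preserves every lifted rod, and they are all parallel.

Let $S$ be the flat strip between two of them. A lifted rod that meets $S$ at $x$ also meets it at $gx$, so it is tangent to $S$. Thus $S$ is not crossed, and \reflem{Strip} applies.

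(b) The splitting of $\hE$ along $Q$ gives an action of $\pi_1(\hE)$ on a Bass--Serre tree. The edge groups $\pi_1(Q_v)$ are nonabelian free groups. They have infinite index in $\pi_1(E)$, since they map trivially to $G$. So the action is minimal and the tree is not a line. An infinite cyclic normal subgroup has a fixed subtree or an axis, and this is invariant under $\pi_1(\hE)$. By minimality, the subgroup fixes the whole tree. It is then normal in an edge group, which is impossible.
\end{proof}

\begin{proof}[Proof of \refthm{Main}]
Necessity follows from Propositions~\ref{Prop:Nec1} and~\ref{Prop:Nec2}. Conversely, assume (1) and (2). The boundary of $\hE$ is a nonempty union of tori, and $\hE$ is irreducible by \refprop{Irred}. It contains no essential torus, by Propositions~\ref{Prop:Tori} and~\ref{Prop:Double}. It is not Seifert fibred, by \refprop{Normal} with all labels infinite. Now apply \refthm{Thurston}.
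\end{proof}

\section{Complete classification of complements and orbifolds}\label{Sec:Class}

The propositions of Section~\ref{Sec:Main} also describe the complements that are not hyperbolic.

\begin{theorem}\label{Thm:Class}
Let $(M,\Gamma)$ be admissible, with $M$ orientable. The exterior $E$ is Seifert fibred if and only if $\tG$ is a union of mutually parallel lines. If $E$ is not Seifert fibred and $M\setminus\Gamma$ is not hyperbolic, then $E$ contains an essential torus.
\end{theorem}

\begin{proof}
If $E$ is Seifert fibred, its boundary consists of tori, so $\Gamma$ is a link. The lifted rods are parallel by \refprop{Normal}(a).

Conversely, suppose $\tG$ is a union of mutually parallel lines. They are disjoint by \refthm{Flat}, so they are lifted rods. Fix one, $\ell$, parametrised by arc length. Its Busemann functions
\[ b^\pm(x)=\lim_{t\to\infty}\bigl(d(x,\ell(\pm t))-t\bigr) \]
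are convex and $1$-Lipschitz. Computing in flat strips, we see that $b^++b^-=0$ on $\tG$ and that $b^+$ changes at unit rate along each lifted rod. Every point of $X$ is within bounded distance of $\tG$. So the convex function $b^++b^-$ is bounded, and hence identically zero. Thus $b^+$ is affine along every geodesic. If $p$ is a point where $b^+$ is differentiable, then $b^+\circ\exp_p$ is an affine function on $T_pX$. Therefore $b^+$ is smooth, and its gradient $\xi$ is a parallel unit vector field tangent to all lifted rods. The group $G$ preserves $\pm\xi$, and the flow $\varphi_t$ of $\xi$ acts by isometries.

Let $g\neq1$ preserve $\ell$. It commutes with the flow. For some $t\neq0$, the isometry $\rho=\varphi_t\circ g$ fixes $\ell$ pointwise and permutes the lifted rods. By local finiteness, some $\rho^k$ with $k\geq1$ preserves a second lifted rod. It then fixes a perpendicular segment from $\ell$ to that rod. As it preserves orientation, it is the identity. Hence $\varphi_{kt}\in G$, and the flow lines project to a foliation of $M$ by circles. Such a foliation is a Seifert fibration~\cite{Epstein}. The rods are fibres, so $E$ is Seifert fibred.

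For the last statement, suppose $E$ is not Seifert fibred and contains no essential torus. By Propositions~\ref{Prop:Normal}(b) and~\ref{Prop:Double}, the same is true of $\hE$. Then $M\setminus\Gamma$ is hyperbolic, by \refprop{Irred} and \refthm{Thurston}.
\end{proof}

For orbifolds, we use two consequences of the orbifold theorem~\cite{BLP, BMP}. Let $\mathcal{O}$ be a closed orientable irreducible $3$-orbifold with nonempty singular set. First, $\mathcal{O}$ is covered by a manifold, so its incompressible orientable $2$-suborbifolds are $\pi_1$-injective by the equivariant loop theorem. Second, if $\mathcal{O}$ has no incompressible orientable Euclidean $2$-suborbifold, then it is modelled on one of the eight geometries.

\begin{theorem}\label{Thm:Orb}
Let $\Gamma$ be a geodesic link in a closed orientable $3$-manifold $M$ without focal points. Label its components by arbitrary integers $n_i\geq 2$. The orbifold $\mathcal{O}$ with underlying space $M$ and cone angle $2\pi/n_i$ along the $i$-th component is hyperbolic if and only if $M\setminus\Gamma$ is hyperbolic.
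\end{theorem}

\begin{proof}
Suppose $\mathcal{O}$ is hyperbolic. By Selberg's lemma, it is finitely covered by a closed hyperbolic manifold $M'$, in which the preimage $\Gamma'$ of $\Gamma$ is a geodesic link. There are no flat planes or strips in $\mathbb{H}^3$, so $M'\setminus\Gamma'$ is hyperbolic by \refthm{Main}. It finitely covers $M\setminus\Gamma$, which is therefore hyperbolic.

Conversely, suppose $M\setminus\Gamma$ is hyperbolic. A sphere in $M$ transverse to $\Gamma$ bounds a ball, which contains no closed geodesic. So the sphere meets $\Gamma$ in an even number of points. If there are none, the ball misses $\Gamma$. If there are two, they are the ends of a single arc in the ball, and they have the same label. The twice-punctured sphere is $\pi_1$-injective in $E$, since meridians have infinite order. Hence the group of the arc's exterior in the ball injects into the free group $\pi_1(\tE)$, and the arc is unknotted. Thus $\mathcal{O}$ contains no bad $2$-suborbifold and is irreducible.

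By the same parity condition, an orientable Euclidean $2$-suborbifold is either a torus missing $\Gamma$ or a sphere with four cone points of order two. Such a torus is compressible or boundary-parallel in $E$, so it is compressible in $\mathcal{O}$. The orbifold group of such a sphere contains $\ZZ^2$ and maps into $\Lambda_n$. A free product of cyclic groups contains no $\ZZ^2$, so the sphere is also compressible.

It follows that $\mathcal{O}$ is geometric. In every geometry other than $\mathbb{H}^3$, the fundamental group of a closed orbifold is virtually solvable or has an infinite cyclic normal subgroup. The group $\pi_1(\mathcal{O})=G_n$ contains $\Lambda_n$, so it is not virtually solvable. It has no infinite cyclic normal subgroup, by Propositions~\ref{Prop:Normal}(a) and~\ref{Prop:Nec2}. Hence $\mathcal{O}$ is hyperbolic.
\end{proof}

In $\TT^3=\RR^3/\ZZ^3$, the criterion of \refthm{Main} takes the same form for nets as it does for disjoint rods. As in~\cite{Hui}, a \emph{linear isotopy} moves one rod to another by translation at constant velocity.

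\begin{corollary}\label{Cor:Torus}
A balanced net in $\TT^3$ has hyperbolic complement if and only if its directions span $\RR^3$ and no two distinct rods are linearly isotopic in the complement of the rest of the net.

In particular, the image in $\TT^3$ of a barycentric placement of a connected triply periodic graph has hyperbolic complement.
\end{corollary}

\begin{proof}
The periodic flat planes are the level sets of nonzero integral linear functionals $\lambda$. \reflem{Ascend} applies to $\pm\lambda$, with $H=\ZZ^3\cap\ker\lambda$. If the directions span $\RR^3$, it gives a path in $\tG$ along which $\lambda$ increases strictly from $-\infty$ to $\infty$. So (1) holds.

Suppose instead that the directions lie in a proper subspace. The translations that preserve some component of $\tG$ lie in that subspace, so a nonzero integral $\lambda$ vanishes on all of them. Each component is compact modulo its stabiliser. Hence $\lambda$ is bounded on each component, and so constant on it. Then (1) fails.

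Now assume (1). If an empty strip joined two lifts of one rod, its translates would fill an uncrossed periodic plane. So any empty strip joins lifts of distinct rods, and gives a linear isotopy avoiding the rest of the net. Conversely, such an isotopy lifts to an uncrossed strip, which contains an empty strip by \reflem{Strip}. This proves the first statement.

In a barycentric placement, the edge vectors at each vertex sum to zero. At any point of the image, add these relations for all vertices placed there, together with $u+(-u)=0$ for each edge passing through. This shows that the image is balanced. It is connected and its directions span $\RR^3$, so the first statement applies.
\end{proof}

\section{Further discussion}\label{Sec:Discussion}

We end by examining the hypotheses. Conditions (1) and (2) make sense whenever $M$ has no conjugate points, but they are no longer sufficient.

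\begin{theorem}\label{Thm:Sharp}
There is a closed orientable Riemannian $3$-manifold without conjugate points, containing a geodesic link that satisfies conditions \textup{(1)} and \textup{(2)} of \refthm{Main} and whose complement is not hyperbolic.
\end{theorem}

\begin{proof}
Burns~\cite{Burns} constructed a closed smooth surface $\Sigma$ without conjugate points with the following property. Its universal cover contains distinct lines $\tilde\alpha$ and $\tilde\beta$ that are preserved by a common nontrivial deck transformation and bound no flat strip. We may take $\Sigma$ orientable. A torus without conjugate points is flat by Hopf's theorem, so $\Sigma$ has genus at least two. Cyclic subgroups of surface groups are separable~\cite{Scott}. After passing to a finite cover, we may therefore assume that the two lines project to disjoint simple closed geodesics $\alpha$ and $\beta$ bounding an annulus $A$.

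Choose two simple closed curves that fill $\Sigma$, neither homotopic to $\alpha^{\pm1}$. Their shortest representatives $c_1$ and $c_2$ are simple closed geodesics~\cite{FHS}. Every closed geodesic of $\Sigma$ meets $c_1$ or $c_2$ transversely. The product $M=\Sigma\times\RR/\ZZ$ has no conjugate points. Put
\[ \Gamma=\bigl((\alpha\cup\beta)\times\{0\}\bigr)\cup\bigl(c_1\times\{\tfrac13\}\bigr)\cup\bigl(c_2\times\{\tfrac23\}\bigr). \]
The annulus $A\times\{0\}$ gives an incompressible annulus joining distinct boundary tori of $E$. So $M\setminus\Gamma$ is not hyperbolic.

Any subgroup $\ZZ^2$ of $\pi_1(\Sigma)\times\ZZ$ has infinite cyclic image in $\pi_1(\Sigma)$, and so contains a nontrivial vertical translation. By convexity, a periodic flat plane therefore has the form $\tilde\gamma\times\RR$, where $\tilde\gamma$ covers a closed geodesic. It is crossed by a lift of the rod over $c_1$ or $c_2$. This proves (1).

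Let $S$ be a flat strip bounded by lifted rods $\tilde\gamma\times\{s\}$ and $\tilde\gamma'\times\{s'\}$. Suppose $\tilde\gamma\neq\tilde\gamma'$. These lines are parallel, so by the choice of the $c_i$ they are $\tilde\alpha$ and $\tilde\beta$, up to a deck transformation. The height $z$ is affine on $S$ and constant on its boundary lines. Subtracting $dz^2$ from the flat metric of $S$ thus leaves a form with constant coefficients, which is nondegenerate because $S$ is not vertical. Hence $S$ projects to a flat strip between $\tilde\alpha$ and $\tilde\beta$, a contradiction.

So $\tilde\gamma=\tilde\gamma'$, and $S$ is a vertical strip of positive integer height. Some $c_i$ meets the projection of $\tilde\gamma$ transversely, and the rod over it lies at a different height in $\RR/\ZZ$. A lift of that rod meets the interior of $S$. This proves (2).
\end{proof}

The positivity of the weights in a balanced net is also needed. Take three disjoint rods in $\TT^3$ with independent directions. Add a nearby parallel copy of one of them, and join it to the original by a short perpendicular segment. The result is balanced if this segment is allowed weight zero, and it satisfies (1) and (2). However, the torus enclosing the two joined rods is essential.

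We leave two questions open. Does \refthm{Main} hold for all balanced nets in manifolds without focal points? We used nonpositive curvature only in Lemmas~\ref{Lem:Thin} and~\ref{Lem:Escape}. And does every geodesic link have hyperbolic complement when the geodesic flow of $M$ is Anosov? The example above is not of this kind. But such metrics can have focal points~\cite{Gulliver}, and then our proof of \refprop{Free} does not apply.

\end{document}
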